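\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Neyman--Pearson Classification with Indecisions for Many Classes:\\
Exact Calibration and Minimax Sample Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classifier that may return an indecision is often required to have a small error rate within every class, counting only the observations it classifies. For two classes, all threshold pairs can be calibrated at once without a multiplicity adjustment. With $K$ classes there are $K$ coupled thresholds, and we prove that simultaneous calibration needs order $K$ observations from each class. We then show that order $\log K$ observations suffice to find and certify a rule with nearly optimal worst-class recall. Our procedure lowers one threshold at a time and finds the exact empirical optimum among exponentially many candidates. It controls all $K$ selective errors in finite samples, whatever the accuracy of the fitted scores. When the predicted labels are fixed, it uses the critical values of the binary problem. When thresholds can also change labels, a polynomial adjustment suffices. For fixed predicted labels, we determine the minimax sample size per class. With error target $\alpha$, relative accuracy $\eps$ and failure tolerance $\delta$, it is of order $\{\min(K,\log(KM))+\log(1/\delta)\}/(\alpha\eps^2)$ for the best of $M$ weighted worst-class objectives, and $\{K+\log(1/\delta)\}/(\alpha\eps^2)$ for overall coverage.
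\end{abstract}

\section{Introduction}

Systems for diagnosis, species identification and document routing choose among hundreds or thousands of labels and refer uncertain cases to an expert. A small overall error rate says little about any one class in such a system. A natural requirement is that, within each actual class, only a small fraction of the definitive decisions be wrong. The labeled sample available to verify this requirement typically has far fewer observations per class than a separate study of each class would use.

Rava and Gang (2026) study the binary version of this problem, Neyman--Pearson classification with indecisions (NPI). They couple all threshold pairs to one Bernoulli walk within each class. As a result, every pair passing their checks is valid simultaneously, and one passing pair has a decision region containing all the others. Their argument depends on the two tails of a single score.

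With $K$ classes, the error within one class depends on all $K$ thresholds. Lowering the threshold of a label helps that class and can harm every other class. A Bonferroni correction over a product grid, or a uniform convergence bound, leads to a sample size of order at least $K$ per class, hence $K^2$ in total. This article asks whether that cost is necessary. The answer depends on what is being optimized, and the two possible answers differ exponentially.

We make three contributions. First, we give a search that finds the passing rule with the largest weighted worst-class empirical recall. Second, we prove that the selected rule satisfies all $K$ population error limits with high probability, even at sample sizes for which other passing rules do not. For classwise thresholds on a fixed classifier, the search needs no adjustment beyond that of the binary problem. For arbitrary scores, binomial tests at level $\delta/N^3$ suffice, where $N$ is the total sample size. In both cases, a sample size logarithmic in $K$ is enough to compete with every threshold rule that meets the limits with a margin. Third, we prove matching upper and lower bounds for this task, for maximizing overall coverage, and for simultaneous certification. The last two require a sample size linear in $K$. The lower bounds hold for all valid procedures, including those returning randomized rules outside the threshold family.

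\subsection{Related work}

The binary criterion appears in Hanczar and Dougherty (2008) and Ndaoud et al.\ (2026), and its exact finite-sample calibration is due to Rava and Gang (2026). We use their count comparison as Lemma~\ref{lem:tails}. Kalan et al.\ (2026) obtain minimax rates, up to logarithms, for binary abstention with errors that are not conditioned on a decision. Without indecisions, Tong et al.\ (2018) control one class-conditional error in finite samples, and Tian and Feng (2025) treat several by plug-in methods. Worst-class recall is a standard multiclass objective (Narasimhan and Menon, 2021). The guarantee of Wei et al.\ (2023) for optimizing such objectives by adjusting scores involves both the complexity of the adjusted family and the accuracy of the fitted probabilities. Class-conditional conformal prediction handles many classes (Ding et al., 2023), but there each constraint involves only one threshold.

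Learn then Test (Angelopoulos et al., 2025) calibrates several risks by multiple testing over a finite family. Its fixed-sequence version avoids a correction for the size of the family but needs a good ordering, which Laufer-Goldshtein et al.\ (2023) learn from a separate sample. Sample splitting makes validity easy and leaves open how many observations are needed to find a good rule. Joshi et al.\ (2025) calibrate many thresholds in expectation when the constraints are triangular. Our constraints are fully coupled. Cie\'slak and Czy\.zewski (2026) show that refuting the existence of a feasible selective rule has a cost nearly linear in the dimension of the family, which is a different task from ours.

Our proofs draw on several earlier ideas. Adaptively chosen regions can be represented by uniform spacings (Fraser, 1951; Kemperman, 1956), a fact applied to discrimination by Quesenberry and Gessaman (1968). Restricting what a search may see also underlies the methods of Lei and Fithian (2018) and Cheng et al.\ (2025), which shrink a region where we grow one. The search itself is a monotone iteration of the kind used in auctions (Demange et al., 1986) and power control (Yates, 1995). Our argument for arbitrary scores removes one class and replaces it by a scalar parameter, as Agarwal et al.\ (2020) do with a state of a Markov decision process.

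\subsection{Paper organization}

Section~\ref{sec:problem} states the multiclass problem. Section~\ref{sec:method} gives the procedure and bounds its errors and its loss of recall. Section~\ref{sec:minimax} determines the minimax sample sizes, and Section~\ref{sec:discussion} discusses limitations. All proofs are in the appendix.

\section{Problem formulation}\label{sec:problem}

There are $K\ge2$ classes, and $P_i$ is the distribution of the feature vector in class $i$. The calibration sample consists of independent observations $X_{ia}\sim P_i$, $a=1,\dots,n_i$, with $n_i\ge1$ and $N=\sum_in_i$. We condition throughout on the calibration labels and on any training data, which are independent of the calibration sample.

\subsection{Selective errors for many classes}

A rule $h$ maps features to $\{0,1,\dots,K\}$, where $0$ is an indecision. Within class $i$, define the recall, the probability of a wrong decision, the decision probability and the selective error by
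\[
 v_i(h)=P_i\{h=i\},\quad w_i(h)=P_i\{h\notin\{0,i\}\},\quad
 q_i(h)=v_i(h)+w_i(h),\quad R_i(h)=\frac{w_i(h)}{q_i(h)},
\]
with $0/0=0$. For a randomized rule, these probabilities include the randomization. Given targets $\alpha_i\in(0,1)$, a rule is \emph{feasible} if $R_i(h)\le\alpha_i$ for every $i$.

\subsection{Threshold rules}

Let $s_1,\dots,s_K$ be fitted measurable scores with values in $[-\infty,\infty)$. For $t\in\mathbb R^K$, define
\begin{equation}\label{eq:rule}
 h_t(x)=\begin{cases}
 \arg\max_j\{s_j(x)-t_j\},&\max_j\{s_j(x)-t_j\}\ge0,\\
 0,&\text{otherwise},
 \end{cases}
\end{equation}
where ties go to the smallest index. For $K=2$ and $s_2=-s_1$, these are the two-tail rules of binary NPI, up to the treatment of ties. Thresholds range over a prespecified, finite, equally spaced grid $\G$. None of our statistical bounds depends on its range or spacing, so it can be as fine as the numerical precision of the scores. Inequalities and maxima between vectors are coordinatewise.

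We call the scores \emph{exclusive} if at most one of them is finite at each $x$. This is the usual form of selective classification: a fixed classifier proposes a label and a confidence, and the proposal is accepted if the confidence reaches the threshold for that label. With arbitrary scores, such as estimated log probabilities, moving a threshold can also change a label.

\subsection{The data-driven objective}

Fix $\delta\in(0,1)$. A procedure returning $\widehat h$ is \emph{valid} if $\Prob\{\widehat h\text{ is feasible}\}\ge1-\delta$ for all $P_1,\dots,P_K$. We compare valid procedures through the overall coverage and the weighted worst-class recall,
\[
 C(h)=\sum_{i}\pi_iq_i(h),\qquad U_\omega(h)=\min_i\frac{v_i(h)}{\omega_i}.
\]
Here $\pi_i$ are the target class proportions and $\omega_i>0$ are prespecified weights. For a feasible rule, $(1-\alpha_i)q_i\le v_i\le q_i$, so recall is close to coverage within a class. The weights specify a desired recall profile: $U_\omega(h)\ge u$ means that every class has recall at least $u\omega_i$.

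\section{Methodology}\label{sec:method}

\subsection{Calibration for selective error control}

Let $k_i(h)$ and $e_i(h)$ count the correct and wrong decisions on the class-$i$ calibration sample, and let $m_i=k_i+e_i$. We write $k_i(t)$ for $k_i(h_t)$, and similarly for other quantities. A \emph{boundary} is an integer sequence $b_i(0),\dots,b_i(n_i)$ with
\begin{equation}\label{eq:shape}
 b_i(0)=-1,\qquad b_i(m)\le b_i(m+1)\le b_i(m)+1.
\end{equation}
Class $i$ \emph{passes} at $h$ if $e_i\le b_i(m_i)$, and $h$ passes if every class does. By \eqref{eq:shape}, passing requires $k_i\ge1$, and it is preserved by removing errors or adding correct decisions. For the partial sums $W_m$ of independent Bernoulli$(\alpha_i)$ variables, put
\[
 \Psi_i=\Prob\{W_m\le b_i(m)\text{ for some }1\le m\le n_i\}.
\]
Rava and Gang (2026, Proposition B.4) compute $\Psi_i$ exactly by a recursion, and their martingale boundaries satisfy \eqref{eq:shape}.

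The same probability governs a large class of adaptive searches. A \emph{progressive search} starts from $h^{(0)}\equiv0$ and takes a bounded number of steps. At step $\ell$ it chooses a set $A_\ell\subseteq\{h^{(\ell-1)}=0\}$ and a label $j_\ell$, and forms $h^{(\ell)}$ by assigning that label on $A_\ell$. It is then shown the labeled calibration observations in $A_\ell$. Each choice may depend, in any measurable way, on the sample sizes, the observations already shown and independent randomness.

\begin{theorem}\label{thm:progressive}
For every progressive search and all $P_1,\dots,P_K$,
\[
 \Prob\{\text{every passing rule among }h^{(0)},h^{(1)},\dots\text{ is feasible}\}
 \ge\prod_{i=1}^K(1-\Psi_i).
\]
\end{theorem}

The shapes of the sets $A_\ell$ are unrestricted. In particular, the search may switch among several scores, or refit them on the calibration observations it has already classified. The proof places each class sample on the unit interval so that wrong decisions use up the interval from the left and correct decisions use it up from the right. Each class then sees a binary two-tail problem.

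\subsection{The multiclass NPI procedure}

A progressive search cannot retract a decision, so it might be expected to miss the best passing rule. For the empirical objective
\[
 \widehat U_\omega(t)=\min_i\frac{k_i(t)}{n_i\omega_i},
\]
the following search loses nothing.

\medskip
\noindent\textbf{Algorithm 1} (Multiclass NPI).
\begin{enumerate}\itemsep0pt
\item \textbf{Initialize.} Set $t_i=\max\G$ for every $i$.
\item \textbf{Choose a class.} If some class fails at $t$, let $i$ be the first such class. Otherwise record $t$, and let $i$ be the first class minimizing $k_i(t)/(n_i\omega_i)$.
\item \textbf{Lower its threshold.} If $t_i>\min\G$, lower $t_i$ by one grid step and return to Step 2.
\item \textbf{Select.} Let $\widehat t$ be the first recorded vector with the largest value of $\widehat U_\omega$, and return $\widehat h=h_{\widehat t}$. If nothing was recorded, return $\widehat h\equiv0$.
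\end{enumerate}

\begin{proposition}\label{prop:optimal}
For arbitrary scores, if some vector in $\G^K$ passes, then $\widehat t$ maximizes $\widehat U_\omega$ over all passing vectors. Moreover, $\widehat t\ge t$ for every maximizer $t$.
\end{proposition}

The algorithm visits at most $K|\G|$ of the $|\G|^K$ candidates. For exclusive scores, steps that change no count can be skipped, and sorting gives a running time of $O(N\log N)$. The next theorem gives the error guarantee.

\begin{theorem}\label{thm:valid}
Let $\widehat h$ be returned by Algorithm 1. For all $P_1,\dots,P_K$, the following hold.

(a) For exclusive scores, $\widehat h$ is feasible with probability at least $\prod_i(1-\Psi_i)$.

(b) For arbitrary scores and each class $i$,
\[
 \Prob\{R_i(\widehat h)>\alpha_i\}\le N^2\sum_{m=1}^{n_i}\Prob\{\Bin(m,\alpha_i)\le b_i(m)\}.
\]
In particular, the algorithm is valid if each check is the exact one-sided binomial test at level $\delta/N^3$.
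\end{theorem}

Part (a) holds because the algorithm is then a progressive search. It suffices to give each class the binary critical values with allowance $\delta/K$. In part (b), labels change during the search and a different argument is needed. We show that the other classes confine the selected rule to at most $N^2$ nested families, none of which depends on the class-$i$ sample.

\subsection{The cost of calibration}

For explicit bounds, take $b_i(0)=-1$ and, for $m\ge1$,
\begin{equation}\label{eq:boundary}
 b_i(m)=\max\Bigl\{-1,\ \bigl\lfloor\alpha_im-2\sqrt{\alpha_imL_i(m)}\bigr\rfloor\Bigr\},
\end{equation}
where, for real $m\in(0,n_i]$,
\[
 L_i(m)=\begin{cases}
 \log(K/\delta)+2\log\{2+\log_2(n_i/m)\}&\text{for exclusive scores},\\
 \log(N^2/\delta)&\text{for arbitrary scores}.
 \end{cases}
\]
The first choice uses the familiar division into geometric blocks (see Howard et al., 2021). Counting the blocks downward from $n_i$ removes the dependence on sample size at any fixed coverage.

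\begin{lemma}\label{lem:boundary}
The boundaries \eqref{eq:boundary} satisfy \eqref{eq:shape}, and with them Algorithm 1 is valid.
\end{lemma}

\begin{theorem}\label{thm:power}
Run Algorithm 1 with the boundaries \eqref{eq:boundary}, or with any larger boundaries for which it is valid. Let $\eps\in(0,1)$, and let $h^\star$ be any threshold rule with $R_i(h^\star)\le(1-\eps)\alpha_i$ for all $i$. Put $\rho_i=\omega_iU_\omega(h^\star)$, and suppose that $\rho_i>0$ and
\begin{equation}\label{eq:size}
 n_i\rho_i\alpha_i\eps^2\ge32\Lambda_i,\qquad
 \Lambda_i=\begin{cases}
 \log(K/\delta)+2\log\{3+\log_2(1/\rho_i)\}&\text{for exclusive scores},\\
 \log(N^2/\delta)&\text{for arbitrary scores},
 \end{cases}
\end{equation}
for all $i$. Then, with probability at least $1-2\delta$, the rule $\widehat h$ is feasible and
\[
 U_\omega(\widehat h)\ge(1-\eps)U_\omega(h^\star).
\]
\end{theorem}

No smoothness or local regularity is assumed. For exclusive scores, fixed targets and $\rho_i$ bounded below, both the required error margin and the loss of recall are of order $\sqrt{\log(K/\delta)/\min_in_i}$. The iterated logarithm in \eqref{eq:size} matters only at very low recall, and it cannot be removed even for two classes. This parallels the sequential testing bound of Farrell (1964).

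\begin{proposition}\label{prop:loglog}
Let $K=2$, $\alpha_1=\alpha_2=\alpha\le1/4$ and $\delta\le1/8$, and let $J\ge16$ be an integer. There are exclusive scores and a grid with the following property for all sufficiently large $n_1=n_2=n$. For every valid procedure, there are distributions, a number $\eps\in(0,1)$ and a threshold rule with $R_1,R_2\le(1-\eps)\alpha$ and $v_1=v_2=\rho\le2^{-J}$ such that
\[
 n\rho\alpha\eps^2\ge\tfrac1{96}\log\log(1/\rho),
\]
yet the procedure returns only indecisions with probability at least $1/2$.
\end{proposition}

\section{Minimax calibration sample sizes}\label{sec:minimax}

We now compare Algorithm 1 with all valid procedures. Take $n_i=n$, $\alpha_i=\alpha$ and $\pi_i=1/K$, and let
\[
 \mathcal H_\eps=\{h_t:\ t\in\G^K,\ R_i(h_t)\le(1-\eps)\alpha\text{ and }v_i(h_t)\ge1/4\text{ for all }i\}.
\]
A procedure is \emph{$\eps$-optimal} for an objective $U$ if it is valid and, whenever $\mathcal H_\eps$ is nonempty,
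\[
 \Prob\Bigl\{U(\widehat h)\ge(1-\eps)\max_{h\in\mathcal H_\eps}U(h)\Bigr\}\ge3/4.
\]
It may return any randomized rule. Besides $C$, we consider $U_\Omega=\max_{\omega\in\Omega}U_\omega$ for a prespecified finite set $\Omega\subset[1/4,1]^K$. This objective lets the data choose among several recall profiles. Finally, a \emph{simultaneous certificate} is a random set of threshold rules with two properties under all distributions. With probability at least $1-\delta$, all its members are feasible. Each fixed member of $\mathcal H_\eps$ belongs to it with probability at least $3/4$.

Let $n^\star_{\rm rec}(M)$ be the smallest $n$ such that an $\eps$-optimal procedure for $U_\Omega$ exists for all exclusive scores, all grids and all $\Omega$ with $1\le|\Omega|\le M$. Define $n^\star_{\rm cov}$ in the same way for $C$, and $n^\star_{\rm sim}$ for simultaneous certificates.

\begin{theorem}\label{thm:minimax}
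For $K\ge2$, $M\ge1$, $\alpha\le1/4$, $\delta\le1/8$ and $\eps\le1/200$,
\[
 n^\star_{\rm rec}(M)\asymp\frac{\min\{K,\log(KM)\}+\log(1/\delta)}{\alpha\eps^2},
 \qquad
 n^\star_{\rm cov}\asymp n^\star_{\rm sim}\asymp\frac{K+\log(1/\delta)}{\alpha\eps^2},
\]
where $\asymp$ means equality up to absolute constant factors. Algorithm 1 attains the rate $\log(K/\delta)/(\alpha\eps^2)$ for $M=1$.
\end{theorem}

The sample size is therefore governed by the number of recall profiles compared, although exponentially many rules are searched for each profile. Overall coverage is expensive because it allows labels to be traded against one another. When the errors of one class are spread over many labels, that class alone must reveal which labels are cheapest to accept.

\begin{remark}
The simultaneous guarantee of binary NPI does not extend to many classes with critical values of this size. At $n$ of order $\log(K/\delta)/(\alpha\eps^2)$, Step 1 of the proof of Theorem~\ref{thm:power} shows that each member of $\mathcal H_\eps$ passes with probability at least $3/4$. For fixed $\delta$ and large $K$, the bound on $n^\star_{\rm sim}$ then implies that, under some distributions, an infeasible rule passes with probability greater than $\delta$. The validity of Algorithm 1 depends on which passing rule it selects.
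\end{remark}

\begin{remark}\label{rem:general}
The lower bounds also apply to arbitrary scores, which include exclusive ones. For $M=1$, Theorem~\ref{thm:power} gives an upper bound of order $\log\{K/(\delta\alpha\eps)\}/(\alpha\eps^2)$. This is optimal whenever $K/\delta$ is at least a fixed positive power of $1/(\alpha\eps)$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Once the desired recall profile is specified, calibrating $K$ coupled thresholds costs about as much as $K$ separate tests. Asking the data to choose the profile that maximizes overall coverage raises the cost per class from $\log K$ to $K$. When calibration data are scarce, the profile should therefore be fixed beforehand, for example from the training sample.

Our benchmarks are relative to the fitted scores. We have not optimized the constants in \eqref{eq:boundary} or evaluated the procedure on data. In practice, the boundary for exclusive scores should be enlarged using the exact recursion for $\Psi_i$. Two questions remain for arbitrary scores: whether the term $\log\{1/(\alpha\eps)\}$ in Remark~\ref{rem:general} is needed, and whether the running time can be made polynomial in $\log|\G|$. Finally, our lower bounds assume equal class sample sizes fixed in advance. If observations can be requested from chosen classes, the methods of Haghtalab et al.\ (2022) suggest that overall coverage can be optimized with a much smaller total sample.

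\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Agarwal, A., Kakade, S. and Yang, L. F. (2020). Model-based reinforcement learning with a generative model is minimax optimal. \emph{COLT}.

Angelopoulos, A. N., Bates, S., Cand\`es, E. J., Jordan, M. I. and Lei, L. (2025). Learn then test: calibrating predictive algorithms to achieve risk control. \emph{Ann. Appl. Stat.} 19.

Cheng, N., Spector, A. and Janson, L. (2025). Chiseling: powerful and valid subgroup selection via interactive machine learning. arXiv:2509.19490.

Cie\'slak, D. and Czy\.zewski, A. (2026). The price of choice in selective prediction. arXiv:2610.29067.

Demange, G., Gale, D. and Sotomayor, M. (1986). Multi-item auctions. \emph{J. Polit. Econ.} 94.

Ding, T., Angelopoulos, A. N., Bates, S., Jordan, M. I. and Tibshirani, R. J. (2023). Class-conditional conformal prediction with many classes. \emph{NeurIPS}.

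Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35.

Fraser, D. A. S. (1951). Sequentially determined statistically equivalent blocks. \emph{Ann. Math. Statist.} 22.

Haghtalab, N., Jordan, M. I. and Zhao, E. (2022). On-demand sampling: learning optimally from multiple distributions. \emph{NeurIPS}.

Hanczar, B. and Dougherty, E. R. (2008). Classification with reject option in gene expression data. \emph{Bioinformatics} 24.

Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.} 49.

Joshi, S., Sun, Y., Hassani, H. and Dobriban, E. (2025). MultiRisk: multiple risk control via iterative score thresholding. arXiv:2512.24587.

Kalan, M. M., Deng, Y. and Hamidi, S. (2026). Classification with abstention under class-conditional error constraints. arXiv:2609.22632.

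Kemperman, J. H. B. (1956). Generalized tolerance limits. \emph{Ann. Math. Statist.} 27.

Laufer-Goldshtein, B., Fisch, A., Barzilay, R. and Jaakkola, T. (2023). Efficiently controlling multiple risks with Pareto testing. \emph{ICLR}.

Lei, L. and Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80.

Narasimhan, H. and Menon, A. K. (2021). Training over-parameterized models with non-decomposable objectives. \emph{NeurIPS}.

Ndaoud, M., Radchenko, P. and Rava, B. (2026). Ask for more than Bayes optimal: a theory of indecisions for classification. Preprint.

Quesenberry, C. P. and Gessaman, M. P. (1968). Nonparametric discrimination using tolerance regions. \emph{Ann. Math. Statist.} 39.

Rava, B. and Gang, B. (2026). Neyman--Pearson classification with indecisions: simultaneous control of selective type I and type II errors. arXiv:2610.04233.

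Tian, Y. and Feng, Y. (2025). Neyman--Pearson multi-class classification via cost-sensitive learning. \emph{J. Amer. Statist. Assoc.} 120.

Tong, X., Feng, Y. and Li, J. J. (2018). Neyman--Pearson classification algorithms and NP receiver operating characteristics. \emph{Sci. Adv.} 4.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Wei, J., Narasimhan, H., Amid, E., Chu, W.-S., Liu, Y. and Kumar, A. (2023). Distributionally robust post-hoc classifiers under prior shifts. \emph{ICLR}.

Yates, R. D. (1995). A framework for uplink power control in cellular radio systems. \emph{IEEE J. Sel. Areas Commun.} 13.
\par}

\appendix
\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:progressive}}

The following lemma is Proposition B.4 of Rava and Gang (2026) for a uniform score. We recall their argument for completeness.

\begin{lemma}\label{lem:tails}
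Let $V_1,\dots,V_{n_i}$ be independent and uniform on $(0,1)$. For $w,v\ge0$ with $w+v\le1$, put $e=\#\{a:V_a\le w\}$ and $k=\#\{a:V_a>1-v\}$. Outside an event of probability $\Psi_i$ determined by these variables, no such pair satisfies both $w>\alpha_i(w+v)$ and $e\le b_i(e+k)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_i$, $Z_a=\ind\{V_a\le\alpha\}$ and $D_a=\min\{V_a/\alpha,(1-V_a)/(1-\alpha)\}$. For $d\in[0,1]$, we have $\Prob(D_a\le d,Z_a=1)=\alpha d$ and $\Prob(D_a\le d,Z_a=0)=(1-\alpha)d$. Thus $D_a$ and $Z_a$ are independent. Listed by increasing $D_a$, the $Z_a$ remain independent Bernoulli$(\alpha)$ variables. Let $W_m$ be their partial sums.

Suppose $w>\alpha(w+v)$ and put $d=v/(1-\alpha)$, so that $d<1$ and $w/\alpha>d$. Points in $(1-v,1)$ have $Z_a=0$ and $D_a<d$, while points in $(w,1-v]$ have $D_a\ge d$. The $k$ upper points therefore lie among the first $m=e+k$ in the list, and $W_m\le e$. Hence $e\le b_i(m)$ implies $m\ge1$ and $W_m\le b_i(m)$.
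\end{proof}

\paragraph{Step 1: Describe one step of the search.}
Call the choices made and the indexed observations shown up to a given step the \emph{history}. Given the history before step $\ell$, the unseen observations are independent, with law $P_i(\cdot\mid h^{(\ell-1)}=0)$ in class $i$. This follows by induction, because $A_\ell$ is fixed given the history, and all that the step reveals about a remaining observation is that it lies outside $A_\ell$. Write $w_i,v_i$ for the values at $h^{(\ell-1)}$, and put $p_i=P_i(A_\ell)$. Each unseen class-$i$ observation is shown at step $\ell$ independently with probability $p_i/(1-w_i-v_i)$. If shown, it has law $P_i(\cdot\mid A_\ell)$.

\paragraph{Step 2: Generate the same history from uniform variables.}
Let $V_{ia}$ be independent uniform variables. At step $\ell$, show the class-$i$ indices $a$ for which $V_{ia}$ lies in
\[
 (w_i,\ w_i+p_i]\quad\text{if }j_\ell\ne i,\qquad\qquad
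 (1-v_i-p_i,\ 1-v_i]\quad\text{if }j_\ell=i.
\]
Give these indices fresh independent features from $P_i(\cdot\mid A_\ell)$. The search does not see the values $V_{ia}$. By the same induction, given the history, the unseen $V_{ia}$ are independent and uniform on $(w_i,1-v_i]$. Each step thus has the conditional law found in Step 1, and the two histories have the same distribution. In this construction, every visited rule $h$ satisfies
\begin{equation}\label{eq:embedding}
 e_i(h)=\#\{a:V_{ia}\le w_i(h)\},\qquad k_i(h)=\#\{a:V_{ia}>1-v_i(h)\}.
\end{equation}

\paragraph{Step 3: Combine the classes.}
By \eqref{eq:embedding}, class $i$ can pass at a visited rule with $R_i>\alpha_i$ only on the exceptional event of Lemma~\ref{lem:tails} for $(V_{ia})_a$. These $K$ events are independent, which gives the product bound.\qed

\subsection{Proof of Proposition~\ref{prop:optimal}}

\paragraph{Step 1: Record three monotonicity properties.}
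For threshold vectors $t,t'$ and a class $j$:
\begin{enumerate}\itemsep0pt
\item[(M1)] If $t\le t'$, then $\{h_{t'}\ne0\}\subseteq\{h_t\ne0\}$.
\item[(M2)] If $t'_j-t_j=\max_l(t'_l-t_l)\ge0$, then $\{h_{t'}=j\}\subseteq\{h_t=j\}$.
\item[(M3)] If $t\ge t'$ and $t_j=t'_j$, then $k_j(t)\ge k_j(t')$ and $e_j(t)\le e_j(t')$. Hence class $j$ passes at $t$ if it passes at $t'$.
\end{enumerate}
The first is immediate from \eqref{eq:rule}. In (M2), moving from $t'$ to $t$ increases the adjusted score of $j$ by a nonnegative amount that no other label exceeds. This also gives the first inequality in (M3). For the second, suppose $h_t(x)=l\notin\{0,j\}$. At $t'$, the adjusted score of $l$ is still nonnegative and still beats that of $j$. Thus $h_{t'}(x)\notin\{0,j\}$.

\paragraph{Step 2: Compare the search with a passing vector.}
Let $t^\star$ pass, and let $t$ be the last visited vector with $t\ge t^\star$. The class $i$ chosen at $t$ has $t_i=t_i^\star$, since otherwise the search would continue to another vector above $t^\star$. By (M3), class $i$ passes at $t$. A passing class is chosen only when all classes pass. Therefore $t$ is recorded, and
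\[
 \widehat U_\omega(t)=\frac{k_i(t)}{n_i\omega_i}\ge\frac{k_i(t^\star)}{n_i\omega_i}\ge\widehat U_\omega(t^\star).
\]
This proves that $\widehat t$ is a maximizer. If $t^\star$ is a maximizer, so is $t$. Then $\widehat t$ is visited no later than $t$, and $\widehat t\ge t\ge t^\star$.\qed

\subsection{Proof of Theorem~\ref{thm:valid}}

For exclusive scores, the initial rule is built in $K$ steps. Lowering $t_i$ from $a$ to $a'$ then assigns label $i$ to the previously undecided set $\{a'\le s_i<a\}$. Each choice depends only on counts inside the current decision region. The search is thus progressive, and Theorem~\ref{thm:progressive} gives part (a). For part (b), fix a class $i$ and condition on the samples from all other classes.

\paragraph{Step 1: Describe the selected rule without class $i$.}
At a passing vector, $\widehat U_\omega$ lies in the fixed set $\mathcal U=\{k/(n_j\omega_j):1\le j\le K,\ 1\le k\le n_j\}$, which has at most $N$ elements. For $u\in\mathcal U$ and $a\in\G$, let
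\[
 S(u,a)=\{t\in\G^K:\ t_i=a,\text{ and every class }j\ne i\text{ passes with }k_j(t)\ge un_j\omega_j\}.
\]
By (M3), this set is closed under coordinatewise maxima. When nonempty, it has a greatest element $t(u,a)$, which does not depend on the class-$i$ sample.

Suppose the algorithm selects a vector, and put $\widehat u=\widehat U_\omega(\widehat t)$. Then $\widehat t\in S(\widehat u,\widehat t_i)$, so $t(\widehat u,\widehat t_i)\ge\widehat t$, with equality in coordinate $i$. By (M3), this vector also passes in class $i$, with at least as many correct decisions. It is therefore a maximizer, and Proposition~\ref{prop:optimal} gives $\widehat t=t(\widehat u,\widehat t_i)$.

\paragraph{Step 2: Arrange these vectors in nested families.}
Group the vectors $t(u,a)$ by $u$ and by the total $\sum_{j\ne i}m_j(t(u,a))\in\{1,\dots,N\}$. There are at most $N^2$ groups. We claim that, within a group, both $\{h\ne0\}$ and $\{h=i\}$ grow as $a$ decreases.

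Let $t=t(u,a)$ and $t'=t(u,a')$ be in one group, with $c=a-a'>0$. Raising coordinate $i$ of $t'$ to $a$ gives a member of $S(u,a)$ by (M3). Hence $t'\le t$, and the decision regions are nested by (M1). Since the totals agree, $m_j(t')=m_j(t)$ for every $j\ne i$.

Now put $y=\max\{t-c\ind,\ t'\}$, where $\ind$ is the vector of ones. Then $t'\le y\le t$ and $y_i=a'$, and $y\in\G^K$ because the grid is equally spaced. By (M1), $m_j(y)=m_j(t)=m_j(t')$ for $j\ne i$. If $y_j=t'_j$, then $k_j(y)\ge k_j(t')$ by (M3). Otherwise $t_j-y_j=c=\max_l(t_l-y_l)$, and $k_j(y)\ge k_j(t)$ by (M2). In either case, class $j$ has the same decision count and no fewer correct decisions than at a vector meeting its two requirements. Thus $y\in S(u,a')$, and so $y\le t'$. It follows that $t-t'\le c\ind$, with equality in coordinate $i$. Now (M2) gives $\{h_t=i\}\subseteq\{h_{t'}=i\}$, proving the claim.

\paragraph{Step 3: Bound the probability for one family.}
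List the rules in a group with $R_i>\alpha_i$ as $g_1,g_2,\dots$, in order of decreasing $a$. For $m\ge1$, let $\ell_m$ be the last index with $m_i(g_\ell)=m$, if there is one. If class $i$ passes at some listed rule with count $m$, it passes at $g_{\ell_m}$, which has at least as many correct decisions.

The event $\{\ell_m=\ell\}$ is determined by the indices of the observations in $\{g_\ell\ne0\}$ and the values of the observations outside that set. Conditional on this event, the $m$ observations inside are independent with law $P_i(\cdot\mid g_\ell\ne0)$. Their error count is $\Bin\{m,R_i(g_\ell)\}$, which is stochastically larger than $\Bin(m,\alpha_i)$. Summing over $\ell$ and then over $m$ bounds the probability that class $i$ passes at any listed rule by $\sum_m\Prob\{\Bin(m,\alpha_i)\le b_i(m)\}$. A union bound over the groups proves the inequality.

The boundary of an exact binomial test satisfies \eqref{eq:shape}, because $W_m\le W_{m+1}\le W_m+1$. At level $\delta/N^3$, the classwise bounds sum to at most $\sum_in_i\delta/N=\delta$.\qed

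\subsection{Proof of Lemma~\ref{lem:boundary}}

Drop the class index and write $f(m)=\alpha m\{1-2\sqrt{L(m)/(\alpha m)}\}$. Since $L(m)/m$ decreases, $f(m)\ge0$ implies $f(m+1)\ge f(m)$. The derivative of $mL(m)$ is positive: this is clear for constant $L$, and for exclusive scores it is at least $3\log2-1/\log2$. Hence $f(m+1)\le f(m)+1$. Together with $f(1)<0$, these facts give \eqref{eq:shape}.

For $\lambda>0$, the inequality $e^{-\lambda}\le1-\lambda+\lambda^2/2$ shows that $\exp\{\lambda(\alpha m-W_m)-\lambda^2\alpha m/2\}$ is a supermartingale. Ville's inequality with $\lambda=\sqrt{2z/(\alpha B)}$ gives
\[
 \Prob\Bigl\{\max_{m\le B}(\alpha m-W_m)\ge\sqrt{2\alpha Bz}\Bigr\}\le e^{-z}\qquad(B,z>0).
\]
For exclusive scores, take $B=n2^{-l}$ and $z=L(B)=\log(K/\delta)+2\log(2+l)$, for $l=0,1,\dots$. A crossing at $m\in(B/2,B]$ implies the displayed event. Thus $\Psi_i\le(\delta/K)\sum_{l\ge0}(2+l)^{-2}<\delta/K$. For arbitrary scores, take $B=m$ and $z=2L$ to get $\Prob\{W_m\le b(m)\}\le\delta^2/N^4\le\delta/N^3$. Theorem~\ref{thm:valid} gives validity in both cases.\qed

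\subsection{Proof of Theorem~\ref{thm:power}}

We use the following forms of the Chernoff and Bernstein bounds for a binomial variable $Z$ and $\mu>0$:
\begin{equation}\label{eq:chernoff}
\begin{aligned}
 \Prob\{Z<(1-\eps/2)\mu\}&\le e^{-\mu\eps^2/8}&&\text{if }\E Z\ge\mu,\\
 \Prob\{Z\ge(1-\eps/2)\mu\}&\le e^{-\mu\eps^2/8}&&\text{if }\E Z\le(1-\eps)\mu.
\end{aligned}
\end{equation}

\paragraph{Step 1: Show that the comparison rule passes.}
Since $v_i(h^\star)\ge\rho_i$, we have $k_i(h^\star)\ge(1-\eps/2)n_i\rho_i$ except with probability $e^{-4\Lambda_i}$. This inequality implies $m_i(h^\star)\ge n_i\rho_i/2$. Conditional on $m_i(h^\star)=m\ge n_i\rho_i/2$, the error count is $\Bin\{m,R_i(h^\star)\}$. It is at most $(1-\eps/2)\alpha_im$ except with probability $e^{-2\Lambda_i}$. For such $m$, we have $L_i(m)\le\Lambda_i$ and $\alpha_im\eps^2\ge16\Lambda_i$. Hence $\eps\alpha_im/2\ge2\sqrt{\alpha_imL_i(m)}$, and class $i$ passes. When this holds for all classes, Proposition~\ref{prop:optimal} gives
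\begin{equation}\label{eq:empirical}
 \widehat U_\omega(\widehat t)\ge(1-\eps/2)U_\omega(h^\star).
\end{equation}

\paragraph{Step 2: Pass from empirical to population recall.}
Put $B=1$ for exclusive scores and $B=N^2$ for arbitrary scores. For each fixed $\rho>0$,
\begin{equation}\label{eq:recall}
 \Prob\{v_i(\widehat h)<(1-\eps)\rho,\ k_i(\widehat h)\ge(1-\eps/2)n_i\rho\}\le Be^{-n_i\rho\eps^2/8}.
\end{equation}
For exclusive scores, \eqref{eq:embedding} bounds $k_i(\widehat h)$ on this event by $\#\{a:V_{ia}>1-(1-\eps)\rho\}$, and \eqref{eq:chernoff} applies. For arbitrary scores, condition on the other classes and use the nested families from the proof of Theorem~\ref{thm:valid}. In each family, the last member with $v_i<(1-\eps)\rho$ has the largest $k_i$ among such members. Apply \eqref{eq:chernoff} to this member and sum over the families.

\paragraph{Step 3: Combine the bounds.}
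Apply \eqref{eq:recall} with $\rho=\rho_i$. In both cases, $Be^{-2\Lambda_i}\le1$ and $e^{-\Lambda_i}\le\delta/(2K)$. The exceptional events in Steps 1 and 2 thus have total probability at most $3\sum_ie^{-2\Lambda_i}\le\delta$. Outside them, $v_i(\widehat h)\ge(1-\eps)\rho_i$ for every $i$. Infeasibility has probability at most $\delta$, which completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:loglog}}\label{app:loglog}

We begin with facts used in all the lower bounds. Suppose classes $a$ and $b$ have target $\alpha$ and finite support. Put $\mu=P_a+P_b$, and suppose $\min\{P_a(z),P_b(z)\}\ge r\mu(z)$ for every $z$. For a randomized rule, let $d(z)$ be its decision probability at $z$, and let $f(z)$ be its probability of assigning a class other than $a$ or $b$. Then
\[
 q_a+q_b=\sum_z\mu d,\qquad w_a+w_b\ge\sum_z\mu\{r(d-f)+f\}.
\]
In particular, $v_a+v_b\le(1-r)(q_a+q_b)$, and every feasible rule satisfies
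\begin{equation}\label{eq:pair}
 (1-r)\sum_z\mu f\le(\alpha-r)\sum_z\mu d.
\end{equation}
If $r>\alpha$, a feasible rule makes no decision on this support. We also use the following consequences of the Cauchy--Schwarz inequality, for laws $P,Q$ of the whole sample and any event $E$:
\begin{equation}\label{eq:chi}
 4\{P(E)-Q(E)\}^2\le\chi^2(P\|Q),\qquad P(E)^2\le Q(E)\{1+\chi^2(P\|Q)\}.
\end{equation}

For $l\in\G=\{J+1,\dots,2J\}$ and $i=1,2$, introduce a point $x_{li}$ whose only finite score is $s_i(x_{li})=l$. Class $i$ has mass $2^{-l}(1-r_l)$ at $x_{li}$ and $2^{-l}r_l$ at $x_{l,3-i}$. The remaining mass of both classes lies on one point with no finite score. Let $E$ be the event that the returned rule makes some decision with positive probability, and let $Q$ correspond to $r_l=\alpha$ for all $l$. When every $r_l$ is slightly above $\alpha$, validity and \eqref{eq:pair} bound the probability of $E$ by $\delta$. By continuity, $Q(E)\le\delta$.

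Let $P^{(l)}$ change only $r_l$, to $(1-\eps_l)\alpha$, where $\eps_l^2=2^l\log J/(6n\alpha)$. For large $n$, every $\eps_l<1$. The chi-square divergence for one observation is $2^{-l}\eps_l^2\alpha/(1-\alpha)\le\log J/(4n)$. The likelihood ratio of the sample therefore has second moment at most $\sqrt J$ under $Q$. Different alternatives change disjoint sets of points, so their likelihood ratios are uncorrelated. Their uniform mixture thus has divergence at most $J^{-1/2}\le1/4$ from $Q$. By \eqref{eq:chi}, $P^{(l)}(E)\le\delta+1/4<1/2$ for some $l$.

Under $P^{(l)}$, the rule with both thresholds equal to $l$ has $2^{-l}\le q_i\le2^{1-l}$ and $R_i\le(1-\eps_l/2)\alpha$. Its recall satisfies $2^{-l-1}\le\rho\le2^{-J}$. With $\eps=\eps_l/2$, we get $n\rho\alpha\eps^2\ge(\log J)/48$, while $\log\log(1/\rho)\le\log(2J+1)\le2\log J$.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

Steps 1 and 2 prove the upper bounds. Step 3 proves the logarithmic lower bounds, and Steps 4--6 prove the remaining ones.

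\paragraph{Step 1: Calibrate $M$ recall profiles.}
Run Algorithm 1 for each $\omega\in\Omega$, using \eqref{eq:boundary} with $\delta/M$ in place of $\delta$. Return the output whose own empirical objective is largest. This procedure is valid by a union bound. Let $u=\max_{\mathcal H_\eps}U_\Omega\ge1/4$, so that $u\omega_i\ge1/16$ for all $\omega\in\Omega$. Apply \eqref{eq:empirical} to a weight vector attaining $u$. The selected run then has empirical objective at least $(1-\eps/2)u$. Applying \eqref{eq:recall} with $\rho=u\omega_i$ to every run and class gives $U_\Omega(\widehat h)\ge(1-\eps)u$. The exceptional events have total probability at most $\delta$ once $n$ is a sufficiently large constant multiple of $\log(KM/\delta)/(\alpha\eps^2)$.

\paragraph{Step 2: Construct a simultaneous certificate.}
Let $\mathcal A$ consist of the unions $\bigcup_jA_j$, where each $A_j$ is empty or equals $\{s_j\ge t_j\}$ for some $t_j\in\G$. It contains the decision, correct and error regions of every threshold rule. Put $\lambda=\eps/100$. First give class $i$ a Poisson$(n)$ sample size, and let $N_i(A)$ count its observations in $A$. For $\theta=\pm\lambda$, the variables
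\[
 Z_j=\max_{A_j}\{\theta N_i(A_j)-(e^\theta-1)nP_i(A_j)\},\qquad j=1,\dots,K,
\]
are independent because the scores are exclusive. The exponential of the expression in braces is a martingale along the nested sets $A_j$. Ville's inequality gives $\Prob(Z_j>z)\le e^{-z}$, so $\E e^{Z_j/2}\le2$ and $\Prob(\sum_jZ_j>x)\le2^Ke^{-x/2}$. For each sign of $\theta$, this event is monotone under adding observations. Since $n$ is a median of Poisson$(n)$, its probability at sample size exactly $n$ is at most twice as large.

Take $x=2\log(4K2^K/\delta)$ and $n\ge x/(\alpha\lambda^2)$, and use $e^\theta-1-\theta\le\theta^2$. With probability at least $1-\delta$,
\begin{equation}\label{eq:uniform}
 |N_i(A)/n-P_i(A)|\le\lambda\{P_i(A)+\alpha\}\qquad\text{for all }i\text{ and }A\in\mathcal A.
\end{equation}
Let $\mathcal S$ contain the threshold rules with $k_i\ge n/5$ and $e_i\le(1-\eps/2)\alpha m_i$ for all $i$. On \eqref{eq:uniform}, every rule in $\mathcal S\cup\mathcal H_\eps$ has $k_i\ge n/5$, $q_i\ge1/10$ and $w_i\le2\alpha$. For these rules, $\{e_i-(1-\eps/2)\alpha m_i\}/n$ differs from $w_i-(1-\eps/2)\alpha q_i$ by at most $5\lambda\alpha\le\eps\alpha q_i/2$. Hence $\mathcal H_\eps\subseteq\mathcal S$, and every member of $\mathcal S$ is feasible. On the same event, the empirical versions of $C$ and $U_\Omega$ are uniformly accurate to $8\lambda$. Maximizing either over $\mathcal S$ loses at most $16\lambda\le\eps/4$, and each benchmark is at least $1/4$. We return only indecisions if $\mathcal S$ is empty. This proves the remaining upper bounds.

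\paragraph{Step 3: Obtain the logarithmic lower bounds.}
From now on, $\G=\{1,2\}$ and $r=(1-\eps)\alpha$. Give each class one point, with score $2$ for that class. Form $J=\lfloor K/2\rfloor$ pairs of classes. Under $P$, each paired class has mass $1-r$ on its own point and $r$ on its partner's point. An unpaired class is concentrated on its own point. The only threshold rule belongs to $\mathcal H_\eps$. Let $Q_j$ replace $r$ by $(1+\eps)\alpha$ in pair $j$. For one observation from this pair, the chi-square divergence in either direction is at most $6\alpha\eps^2$.

Take $\Omega=\{\ind\}$, and let $E$ be the event that the returned rule makes decisions on the support of every pair. An $\eps$-optimal procedure has $P(E)\ge3/4$, while \eqref{eq:pair} gives $Q_j(E)\le\delta$. The likelihood ratios of the $Q_j$ are independent under $P$. Applying \eqref{eq:chi} to their mixture and to $Q_1$ gives
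\[
 1\le\frac{e^{12n\alpha\eps^2}-1}{J},\qquad \frac9{16}\le\delta e^{12n\alpha\eps^2}.
\]
Thus $n^\star_{\rm rec}(M)\gtrsim\log(K/\delta)/(\alpha\eps^2)$. The second inequality also holds for simultaneous certificates, with $E$ the event that the threshold rule is certified. It holds for coverage when $K\le4$, since abstaining on a pair then loses at least half the coverage. This completes the proof for $K\le4$.

\paragraph{Step 4: Construct a class whose errors are spread over many labels.}
Let $K\ge5$, and let $J$ now be even with $2\le J\le(K-1)/2$. There are $2J$ classes $(j,\pm)$, $j=1,\dots,J$, and a distinguished class $*$. Each remaining class is concentrated on a private point with score $2$ for that class. The points $x_{j\pm}$ and $y_{j\pm}$ have scores $1$ and $2$, respectively, for label $(j,\pm)$. The point $y_*$ has score $2$ for label $*$.

Class $(j,\pm)$ has mass $(1-r)/2$ at each of $x_{j\pm},y_{j\pm}$ and mass $r/2$ at each of $x_{j\mp},y_{j\mp}$. For $\xi\in\{-1,1\}^{J/2}$, put $\sigma_{2l-1}=\xi_l$ and $\sigma_{2l}=-\xi_l$. Given $\gamma\in[0,1/2]$ and $\tau\in[1/4,1/2]$, define
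\[
 P_*(y_*)=1-\theta,\qquad P_*(x_{j\pm})=\frac{\theta(1+\gamma\sigma_j)}{2J},\qquad
 \frac{\theta}{1-\theta}=\frac{r}{(1-r)\tau}\le\frac{16\alpha}3.
\]
For a randomized rule, let $d_j$ be its average decision probability at $x_{j+}$ and $x_{j-}$, and put
\[
 \bar d=\frac1J\sum_jd_j,\qquad D=\frac1J\sum_j(1+\gamma\sigma_j)d_j.
\]
Suppose the rule is feasible. By \eqref{eq:pair}, its probabilities of assigning $*$ at the four points of pair $j$ sum to at most $4\eps\alpha/(1-r)\le2\eps$. Therefore $w_*\ge\theta(D-\eps)$, while $q_*\le1-\theta+\theta D$. The constraint $w_*\le\alpha q_*$ now gives
\begin{equation}\label{eq:budget}
 D\le\tau\,\frac{\alpha(1-r)}{r(1-\alpha)}+\frac{\eps}{1-\alpha}\le\tau+3\eps.
\end{equation}

\paragraph{Step 5: Reduce all three tasks to one.}
Take $\tau=(1-\gamma)/2$. Let $h_\xi$ use threshold $1$ for the labels $(j,\pm)$ with $\sigma_j=-1$, and threshold $2$ for all other labels. Its selective errors are $r$ or $0$ and its recalls are at least $3/8$, so $h_\xi\in\mathcal H_\eps$. It has $\bar d=1/2$ and $D=\tau$. We show that a solution of any of the three tasks yields, with probability at least $3/4-\delta\ge5/8$, a feasible rule with
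\begin{equation}\label{eq:good}
 \bar d\ge1/2-6\eps.
\end{equation}

For coverage, take $J=2\lfloor(K-1)/4\rfloor$. Since $q_{j+}+q_{j-}\le1+d_j$, a feasible rule $h$ satisfies
\[
 K\{C(h)-C(h_\xi)\}\le J(\bar d-1/2)+\theta(D-\tau)\le J(\bar d-1/2)+3\eps.
\]
As $K+3\le6J$, the inequality $C(h)\ge(1-\eps)C(h_\xi)$ implies \eqref{eq:good}. For a simultaneous certificate, use the same $J$ and select the member with the largest $\bar d$. Then \eqref{eq:good} holds whenever $h_\xi$ is certified.

For $M\ge2$ profiles, take $J=2\min\{\lfloor\log_2M\rfloor,\lfloor(K-1)/4\rfloor\}$. Let $\Omega$ consist of the recall vectors of the $2^{J/2}$ rules $h_{\xi'}$. These vectors do not depend on the true $\xi$, and $U_\Omega(h_\xi)\ge1$. If $U_\Omega(h)\ge1-\eps$, then
\[
 (1-\eps)(1-r)\frac{3J}2\le\sum_j\{v_{j+}(h)+v_{j-}(h)\}\le(1-r)J(1+\bar d),
\]
which again implies \eqref{eq:good}.

\paragraph{Step 6: Bound the information in the distinguished class.}
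We apply Assouad's method (see Tsybakov, 2009) with $\gamma=90\eps$. For a feasible rule satisfying \eqref{eq:good}, inequality \eqref{eq:budget} gives $D-\bar d\le-\gamma/2+9\eps$. Equivalently,
\[
 T=\frac2J\sum_{l=1}^{J/2}\xi_l(d_{2l}-d_{2l-1})\ge1-\frac{18\eps}\gamma=\frac45.
\]
Since $T\ge-1$ always, $\E T\ge\frac58\cdot\frac45-\frac38=\frac18$. Now draw $\xi$ uniformly. Each $\E\{\xi_l(d_{2l}-d_{2l-1})\}$ is at most the largest total variation distance between sample laws differing only in $\xi_l$. Only class $*$ depends on $\xi$, and the Kullback--Leibler divergence for one of its observations is
\[
 \frac{2\theta\gamma}J\log\frac{1+\gamma}{1-\gamma}\le\frac{8\theta\gamma^2}J.
\]
Pinsker's inequality gives $1/8\le(4n\theta\gamma^2/J)^{1/2}$. As $\theta\le6\alpha$, we conclude that $n\gtrsim J/(\alpha\eps^2)$. This supplies the term $K$ for coverage and simultaneous certificates, and the term $\min\{K,\log M\}$ for recall profiles.

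It remains to obtain $\log(1/\delta)$ for coverage when $K\ge5$. Take $\gamma=0$. Let $P$ correspond to $\tau=1/2$ and $Q$ to $\tau=1/2-10\eps$, with parameters $\theta$ and $\theta'$. The event \eqref{eq:good} has probability at least $5/8$ under $P$ by Step 5. By \eqref{eq:budget}, it has probability at most $\delta$ under $Q$. Since $1-20\eps\le\theta/\theta'\le1$, the chi-square divergence for one class-$*$ observation is
\[
 \frac{(\theta'-\theta)^2}{\theta'(1-\theta')}\le\frac{400\eps^2\theta'}{1-\theta'}\le2400\alpha\eps^2.
\]
By \eqref{eq:chi}, $\exp(2400n\alpha\eps^2)\ge25/(64\delta)\ge\delta^{-1/2}$. Combining these bounds with Step 3, and using $\min\{K,\log(KM)\}\le\log K+\min\{K,\log M\}$, proves the theorem.\qed

\end{document}
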